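# Coherent transforms over a cylinder and a torus: one short proof for both

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karasev and Novikova realized the irreducible representations of a class of non-Lie algebras in spaces of antiholomorphic sections over a cylinder or a torus. They also constructed coherent transforms, with theta-function kernels, that intertwine these models with abstract representations. We give a short self-contained proof of their theorem. It treats the cylinder, the nonresonant torus and the resonant torus at once, for their whole family of complex structures. The analytic part consists of one residue and the orthogonality of exponentials on a circle. No identities between theta-functions are used.

## 1. Introduction

A family of vectors $\mathcal P_z$ in a representation space assigns to each vector $u$ the function $(u,\mathcal P_z)$. One speaks of *coherent states* and of a *coherent transform* when this assignment carries the representation to an irreducible functional model and is inverted by integrating against the same vectors. The prototype is Bargmann's transform for the Heisenberg algebra [2].

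Karasev and Novikova constructed such transforms for non-Lie algebras whose symplectic leaves are surfaces of revolution. Planes and spheres were studied in [3], and cylinders and tori in [1]; see also [4]. The main result of [1] is Theorem 4.1 together with its resonant counterpart, Theorem 4.2. It says that the coherent states give the reproducing kernel, resolve the identity with respect to an explicit measure, and define a unitary intertwining operator. The irreducible models are described in Theorems 3.1 and 3.2. Here and below the numbering is that of the arXiv version.

The derivation in [1] is carried out separately for the cylinder and for the resonant torus. It goes through an operator version of the complex coordinate and the imaginary Jacobi transformation. On the torus it also uses two bases of theta-functions related by a finite Fourier transform. The integral formulas for the norm, on which the result rests, are stated there without proof.

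For the flat complex structure the weight is Gaussian, and the resolution of the identity is well known. On the cylinder it follows from a Fourier expansion [5], from the Weil–Brezin–Zak transform [6], or from Hall's theorem on compact groups [7]. For related spaces of theta-functions see [8, 9]. For a general complex structure the weight is not Gaussian and may change sign.

In this paper we prove the four theorems of [1] just named by a single argument. The three geometric cases differ only in an integer $N\ge0$. We use the same exponentials $E_n$, $n\in\mathbb Z$, for every $N$, and put the periodicity into their coefficients. The coherent transform is then the passage from a vector to its coordinates in an orthonormal basis. The theta-function in the measure cancels before any integration is done, and what remains to be integrated is the periodization of a function with integral one.

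The individual tools are not new. The ladder of eigenvectors is standard for relations of this type [10, 11]. Irac-Astaud and Rideau [11] obtain the weights for deformed oscillators by Mellin inversion. Our residue computation is the classical proof of Mellin's inversion formula [12, Chapter II], and unfolding a period is the usual way to compute norms of theta-functions [13]. Our contribution is to recognize the weight of [1] as an inversion integral over a moving line, and to reduce all cases of the theorem to this fact.

The paper [1] leaves the sense of its integrals unspecified. It assumes that the integral defining the weight converges, and we read this as absolute and locally uniform convergence. The additional growth conditions on the weight imposed in [1] are then unnecessary. We compute vector integrals coordinatewise. They are ordinary weak Lebesgue integrals on every torus, for every nonnegative weight, and in all examples of [1]. On a general cylinder this stronger kind of convergence can fail (Remark 4.1).

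## 2. The algebra and its surfaces of revolution

Let $\Phi_t=(\varphi^0_t,\varphi_t)$ be a flow on $\mathbb R\times\mathbb R^k$, and let $\hbar>0$. The algebra of [1] has generators $\hat B$, $\hat C$, $\hat A=(\hat A_1,\dots,\hat A_k)$ and relations

$$
\begin{gathered}
\hat C\hat B=\varphi^0_\hbar(\hat B\hat C,\hat A),\qquad
\hat C\hat A=\varphi_\hbar(\hat B\hat C,\hat A)\,\hat C,\\
[\hat A_j,\hat A_l]=0,\qquad \hat B^*=\hat C,\qquad \hat A_j^*=\hat A_j .
\end{gathered}\tag{2.1}
$$

Put $\hat{\mathbf A}=(\hat B\hat C,\hat A)$. In a *representation* in a Hilbert space $L$, the generators act on a dense invariant domain $D$ and satisfy (2.1) there, the star denoting the formal adjoint. Functions of $\hat{\mathbf A}$ are defined through commuting self-adjoint extensions of its components. Inner products are linear in the first argument.

A representation is *operator irreducible* if the only bounded operators $Q$ satisfying

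$$
(QXu,v)=(Qu,X^*v),\qquad u,v\in D,\tag{2.2}
$$

for all generators $X$ are the scalars.

Let $D_\xi=\{u\in D:\hat{\mathbf A}u=\xi u\}$. We claim that

$$
\hat BD_\xi\subset D_{\Phi_\hbar(\xi)},\qquad \hat CD_\xi\subset D_{\Phi_{-\hbar}(\xi)}.\tag{2.3}
$$

Indeed, (2.1) gives $\hat C\hat{\mathbf A}=\Phi_\hbar(\hat{\mathbf A})\hat C$. For $u\in D_\xi$ we get $\Phi_\hbar(\hat{\mathbf A})\hat Cu=\xi\,\hat Cu$. Hence the spectral measure of $\hat Cu$ is concentrated at the single point $\Phi_{-\hbar}(\xi)$, which is the second inclusion. The first follows from

$$
(\hat{\mathbf A}\hat Bu,v)=(u,\Phi_\hbar(\hat{\mathbf A})\hat Cv)=\Phi_\hbar(\xi)\,(\hat Bu,v),\qquad v\in D.
$$

Fix a point $(a_0,a)$ such that $\mathcal F(t)=\varphi^0_t(a_0,a)$ is positive for all $t$. The equations $S_1^2+S_2^2=\mathcal F(t)$, $A=\varphi_t(a_0,a)$ define a surface of revolution. It is a torus if the trajectory of $(a_0,a)$ is periodic, and a cylinder otherwise. Define the points $\xi_n$ and the integer $N\ge0$ by

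$$
\xi_n=\Phi_{n\hbar}(a_0,a),\qquad \{n\in\mathbb Z:\xi_n=\xi_0\}=N\mathbb Z .
$$

Thus $N=0$ for a cylinder or a *nonresonant* torus, and $N\ge1$ for a *resonant* torus. In all cases $\xi_m=\xi_n$ if and only if $m\equiv n\pmod N$. Congruence modulo $0$ means equality, and conditions of periodicity with period $0$ are void.

Let $\mathfrak X$ be the manifold with coordinates $t\in\mathbb R/N\hbar\mathbb Z$ and $s\in\mathbb R/2\pi\mathbb Z$, where $s$ is the angle of revolution. It is the cylinder itself, or the infinite or finite covering of the torus over which the integrals in [1] are taken.

## 3. Complex structures and irreducible representations

A complex structure of [1] is specified by factorizations $\mathcal F=|\mu|^2=\mathcal B\mathcal C$, a smooth function $g$, and a number $\tau>0$ such that

$$
\exp\Big\{\frac1\hbar\int_{t-\hbar}^tg\Big\}=\nu(t),\quad\text{where } \nu=\frac{\mu}{\mathcal B},
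\qquad\qquad \tau>\tau_0=-\inf\operatorname{Re}g'.\tag{3.1}
$$

We write $\mu_n,\mathcal B_n,\mathcal C_n,\mathcal F_n$ for the values at $t=n\hbar$, and set

$$
\varepsilon=\tau\hbar,\qquad \nu_!(t)=\exp\Big\{\frac1\hbar\int_0^tg\Big\},\qquad \gamma_n=\nu_!(n\hbar).
$$

Then

$$
\gamma_0=1,\qquad \mathcal B_n\gamma_n=\mu_n\gamma_{n-1},\qquad \mathcal C_n\gamma_{n-1}=\bar\mu_n\gamma_n.\tag{3.2}
$$

As in [1], the functions $\mu,\mathcal B,g'$ are taken to be $N\hbar$-periodic, and $\mathcal B$ is normalized so that $|\gamma_N|=1$. The difference $g(t+N\hbar)-g(t)$ is then constant, and it lies in $2\pi i\mathbb Z$ by (3.1). Consequently $\operatorname{Re}g$ and $|\nu_!|$ are $N\hbar$-periodic. By (3.2) we also have $\gamma_{n+N}=\gamma_N\gamma_n$. Put

$$
\beta=\mathcal B_1\cdots\mathcal B_N=\mu_1\cdots\mu_N\,\bar\gamma_N=(\mathcal F_1\cdots\mathcal F_N)^{1/2}e^{i\alpha}.\tag{3.3}
$$

For $N\ge1$, multiplying $\mathcal B$ by a unimodular constant gives any prescribed $\alpha\in\mathbb R/2\pi\mathbb Z$. For $N=0$ we have $\beta=1$.

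The coordinate $\bar z=\tau t+g(t)+is$ identifies $\mathfrak X$ with $\mathbb C/(2\pi i\mathbb Z+\varepsilon N\mathbb Z)$. Let $\mathcal L$ be the space of entire functions $\psi(\bar z)=\sum_{n\in\mathbb Z}\psi_ne^{n\bar z}$ such that

$$
\psi(\bar z+\varepsilon N)=e^{N\bar z+\varepsilon N^2/2}\psi(\bar z),\qquad
\|\psi\|^2=\sum_{n\bmod N}|\gamma_n|^2e^{\varepsilon n^2}|\psi_n|^2<\infty .\tag{3.4}
$$

In [1] this space is denoted by $\mathcal L_\nu$ when $N=0$ and by $\mathcal L_\nu^N$ when $N\ge1$. With $\hat t=\hbar\,\partial/\partial\bar z$, the generators are realized by

$$
\hat B=\mathcal B(\hat t)\,W,\qquad \hat C=W^{-1}\mathcal C(\hat t),\qquad \hat A=\varphi_{\hat t}(a_0,a).\tag{3.5}
$$

Here $f(\hat t)$ multiplies $e^{n\bar z}$ by $f(n\hbar)$, and $W=\exp\{\bar z-\tau\hat t\}$ acts by $W\psi(\bar z)=e^{\bar z-\varepsilon/2}\psi(\bar z-\varepsilon)$.

We rescale the Fourier expansion as follows:

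$$
\psi=\sum_{n\in\mathbb Z}c_nE_n,\qquad E_n(\bar z)=\gamma_n^{-1}e^{n\bar z-\varepsilon n^2/2}.
$$

By (3.1), $\ln|\gamma_n|\ge n\operatorname{Re}g(0)-\tau_0\hbar n^2/2$. Hence $\sum|E_n|$ converges locally uniformly, and every bounded sequence $c_n$ defines an entire function.

Clearly $W(\gamma_nE_n)=\gamma_{n+1}E_{n+1}$. The first condition in (3.4) says that $W^N\psi=\psi$. So $\mathcal L$ is identified with the space of all sequences satisfying

$$
c_{n+N}=\gamma_Nc_n,\qquad \|\psi\|^2=\sum_{n\bmod N}|c_n|^2<\infty.\tag{3.6}
$$

By (3.2), the operators (3.5) become

$$
(\hat Bc)_n=\mu_nc_{n-1},\qquad (\hat Cc)_n=\bar\mu_{n+1}c_{n+1},\qquad (\hat{\mathbf A}c)_n=\xi_nc_n.\tag{3.7}
$$

Let $\psi^{(n)}\in\mathcal L$ be the sequence with $c_n=1$ that vanishes outside the residue class of $n$. One such element for each class gives an orthonormal basis. We take its linear span as the domain.

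**Theorem 3.1.** *The operators (3.5) form an operator irreducible representation of (2.1) in $\mathcal L$, and $\hat B^N=\beta I$. Its dimension is $N$ if $N\ge1$ and is infinite if $N=0$.*

*Proof.* The relations (2.1) are read off from (3.7), since $\xi_{n+1}=\Phi_\hbar(\xi_n)$ and the zeroth component of $\xi_n$ is $|\mu_n|^2$. The dimension and the value of $\hat B^N$ follow from (3.3), (3.6) and (3.7).

Suppose that $Q$ satisfies (2.2), and put $Q_{mn}=(Q\psi^{(n)},\psi^{(m)})$. Condition (2.2) extends to products of generators. Taking for $X$ the components of $\hat{\mathbf A}$, we get $(\xi_n-\xi_m)Q_{mn}=0$, so $Q$ is diagonal. Taking $X=\hat B$, we get $\mu_nQ_{nn}=\mu_nQ_{n-1,n-1}$, so $Q$ is scalar. ∎

## 4. Reproducing measure and coherent states

Write $\bar z=x/2+iy$, so that $x\in\mathbb R/2\varepsilon N\mathbb Z$ and $y\in\mathbb R/2\pi\mathbb Z$ are coordinates on $\mathfrak X$, and $d\bar z\,dz=dx\,dy$. The *reproducing kernel* of $\mathcal L$ is $\mathcal K=\sum_{n\bmod N}|\psi^{(n)}|^2$. The *reproducing measure* of [1] is $dm=q\,p\,dx\,dy/2\tau$, where

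$$
q=\sqrt{\frac{\varepsilon}{\pi}}\,e^{-x^2/4\varepsilon}\,\mathcal K,\qquad
p(x)=\frac1{\sqrt{\pi\varepsilon}}\int_{-\infty}^{\infty}e^{-t^2/\varepsilon}R\Big(\frac{x+2it}{2\varepsilon}\Big)dt.\tag{4.1}
$$

Here $R(\lambda)$ is the analytic continuation of $|\nu_!(\hbar\lambda)|^2$ from the real axis. (On the cylinder, [1] writes the same function $q$ in its Jacobi-transformed form.)

We assume, as is done in [1], that $p$ is defined. Precisely, $R$ is entire, and the integral in (4.1) converges absolutely and locally uniformly in $x$. Since $R$ has period $N$, the function $p$ has period $2\varepsilon N$.

The measure will occur only in the combination

$$
\frac{dm}{2\pi\hbar\,\mathcal K}=w(x)\,dx\,\frac{dy}{2\pi},\qquad
w(x)=p(x)\frac{e^{-x^2/4\varepsilon}}{\sqrt{4\pi\varepsilon}},\tag{4.2}
$$

from which $q$ has disappeared. Consider the following functions on the real line:

$$
h_n(x)=|E_n|^2w(x)=\frac{p(x)}{|\gamma_n|^2}\,\frac{e^{-(x-2\varepsilon n)^2/4\varepsilon}}{\sqrt{4\pi\varepsilon}}.
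$$

The last expression shows that

$$
h_{n+N}(x)=h_n(x-2\varepsilon N).\tag{4.3}
$$

**Lemma 4.1.** *Each $h_n$ is integrable over $\mathbb R$, and its integral equals $1$.*

*Proof.* Put $M(\lambda)=e^{\varepsilon\lambda^2}R(\lambda)$, so that $h_n(x)=e^{nx}w(x)/M(n)$. For $\lambda=(x+2it)/2\varepsilon$ we have $\varepsilon\lambda^2-\lambda x=-t^2/\varepsilon-x^2/4\varepsilon$. Therefore (4.1) and (4.2) say that

$$
w(x)=\frac1{2\pi i}\int_{\operatorname{Re}\lambda=c}M(\lambda)e^{-\lambda x}\,d\lambda\tag{4.4}
$$

with $c=x/2\varepsilon$.

By assumption, $J(c)=\frac1{2\pi}\int|M(c+i\eta)|\,d\eta$ is locally bounded, so $|M|$ is integrable over every vertical strip of finite width. Its integrals over suitable horizontal cross-sections, receding upwards and downwards, therefore tend to zero. Thus Cauchy's theorem may be applied in such strips. In particular, (4.4) holds for every real $c$.

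Take $c=n+1$ for $x>0$ and $c=n-1$ for $x<0$. Then $|e^{(n-\lambda)x}|=e^{-|x|}$, so the double integral for $\int e^{nx}w\,dx$ converges absolutely. Integrating first in $x$, we obtain

$$
\int_{-\infty}^\infty e^{nx}w(x)\,dx
=\frac1{2\pi i}\Big(\int_{\operatorname{Re}\lambda=n+1}-\int_{\operatorname{Re}\lambda=n-1}\Big)\frac{M(\lambda)}{\lambda-n}\,d\lambda=M(n).\qquad∎
$$

Now let (2.1) be represented in an arbitrary Hilbert space $L$. A *fiducial state* is a unit vector $\mathcal P^0\in D$ such that

$$
\hat{\mathbf A}\mathcal P^0=\xi_0\mathcal P^0,\qquad \hat B^N\mathcal P^0=\beta\mathcal P^0 .
$$

Let $L^0$ be the closed subspace that the algebra generates from $\mathcal P^0$, and let $I^0$ be the orthogonal projector onto it. Starting from $e_0=\mathcal P^0$, define vectors $e_n$ by

$$
\hat Be_{n-1}=\mu_ne_n,\qquad \hat Ce_n=\bar\mu_ne_{n-1},\tag{4.5}
$$

using the first equation for $n\ge1$ and the second for $n\le0$.

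**Lemma 4.2.** *Both equations (4.5) hold for all $n$. Moreover, $\hat{\mathbf A}e_n=\xi_ne_n$ and $e_{n+N}=\bar\gamma_Ne_n$. The vectors $e_n$, one for each class modulo $N$, form an orthonormal basis of $L^0$.*

*Proof.* By (2.3), $e_n\in D_{\xi_n}$. Hence $\hat B\hat Ce_n=|\mu_n|^2e_n$ and $\hat C\hat Be_{n-1}=|\mu_n|^2e_{n-1}$, so each equation in (4.5) implies the other. In particular, the span of the $e_n$ is invariant, and its closure is $L^0$.

The equality $(\hat Be_{n-1},e_n)=(e_{n-1},\hat Ce_n)$ gives $\|e_n\|=\|e_{n-1}\|$. Vectors with incongruent indices have different eigenvalues and are therefore orthogonal. Finally, $e_N=\bar\gamma_Ne_0$ by (3.3). Since $\mu_n$ has period $N$, the recursion (4.5) carries this equality to all $n$. ∎

On $L^0$ the operator $\mu(\hat t)$ multiplies $e_n$ by $\mu_n$. So the unitary operator $e^{i\hat s}$, defined in [1] by $\hat B=\mu(\hat t)e^{i\hat s}$, is the shift $e_n\mapsto e_{n+1}$. In terms of the modified theta-function $\theta_\nu(\zeta,\varepsilon)=\sum_n\nu_!(n\hbar)^{-1}e^{in\zeta-\varepsilon n^2}$, the *coherent states* of [1] are

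$$
\mathcal P_z=\theta_{\bar\nu}\Big(\frac zi+\hat s,\frac\varepsilon2\Big)\mathcal P^0=\sum_{n\in\mathbb Z}\overline{E_n(\bar z)}\,e_n.\tag{4.6}
$$

The series converges absolutely and locally uniformly. Let $\Pi$ denote the orthogonal projector onto $\mathbb C\mathcal P_z$.

To integrate an $L^0$-valued function over $\mathfrak X$, we integrate each of its coordinates in the basis $e_n$, first in $y$ and then in $x$. To integrate $\Pi$, we integrate $\Pi u$ for each $u\in L$. By Fubini's theorem, this agrees with the weak Lebesgue integral whenever the latter exists.

**Theorem 4.1** (Karasev–Novikova). *Over the cylinder, the nonresonant torus and the resonant torus the following statements hold.*

(a) *The reproducing kernel is $\mathcal K=(\mathcal P_z,\mathcal P_z)$.*

(b) *The coherent states resolve the identity of $L^0$:*

$$
\frac1{2\pi\hbar}\int_{\mathfrak X}\Pi\,dm=I^0 .
$$

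(c) *The coherent transform*

$$
\psi\longmapsto\frac1{2\pi\hbar}\int_{\mathfrak X}\frac{\psi(\bar z)}{\mathcal K}\,\mathcal P_z\,dm\tag{4.7}
$$

*is a unitary operator from $\mathcal L$ onto $L^0$. Its inverse is the restriction to $L^0$ of the map $V\colon L\to\mathcal L$, $Vu(\bar z)=(u,\mathcal P_z)$.*

(d) *These maps intertwine the representation in $L$ with the irreducible representation (3.5).*

(The factor $1/2\pi\hbar$ in (4.7) is needed for unitarity. It is omitted in formulas (4.11) and (4.18) of [1].)

*Proof.* By (4.6),

$$
Vu=\sum_{n\in\mathbb Z}(u,e_n)E_n .
$$

By Lemma 4.2, the coefficients $c_n=(u,e_n)$ satisfy (3.6), and $Ve_n=\psi^{(n)}$. So $V$ maps $L^0$ unitarily onto $\mathcal L$ and vanishes on the orthogonal complement of $L^0$. Parseval's equality for the vector $\mathcal P_z\in L^0$ is exactly (a).

For $u\in D$, Lemma 4.2 gives

$$
(\hat Bu,e_n)=\mu_nc_{n-1},\qquad(\hat Cu,e_n)=\bar\mu_{n+1}c_{n+1},\qquad(\hat{\mathbf A}u,e_n)=\xi_nc_n .
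$$

These are the formulas (3.7). Thus $V$ is an intertwining map, and so is its inverse $\psi^{(n)}\mapsto e_n$.

It remains to identify this inverse with (4.7). Let $\psi=\sum c_nE_n$ be any element of $\mathcal L$. Orthogonality of the exponentials $e^{iny}$ gives

$$
w(x)\int_0^{2\pi}\psi(\bar z)\,\mathcal P_z\,\frac{dy}{2\pi}=\sum_{m\in\mathbb Z}h_m(x)\,c_me_m .
$$

The product $c_me_m$ depends only on $m$ modulo $N$. Hence the coordinate of this vector along $e_n$ is $c_n\sum_{m\equiv n}h_m(x)$. By (4.3) the last sum is the periodization of $h_n$, so Lemma 4.1 gives

$$
\int_{\mathbb R/2\varepsilon N\mathbb Z}\ \sum_{m\equiv n}h_m(x)\,dx=\int_{\mathbb R}h_n(x)\,dx=1 .
$$

In view of (4.2), the integral (4.7) equals $\sum_{n\bmod N}c_ne_n$, which is the preimage of $\psi$ in $L^0$. This proves (c) and (d).

Finally, (a) gives $\Pi u=Vu(\bar z)\,\mathcal P_z/\mathcal K$. So (b) is (c) applied to $\psi=Vu$. ∎

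The equivalence statements of [1, Theorems 3.1 and 3.2] are an immediate consequence.

**Corollary 4.1.** *For a fixed point $(a_0,a)$ and a fixed $\alpha$, the representations (3.5) given by different choices of $\mu,\mathcal B,\mathcal C,g,\tau$ are unitarily equivalent. Representations with different pairs $(N,\alpha)$ are not equivalent.*

*Proof.* Take one model as $L$, with $\mathcal P^0=\psi^{(0)}$, and the other as $\mathcal L$. Then $L^0=L$, and $V$ is an equivalence. (The construction of $V$ did not use the assumption on $p$.) The pair $(N,\alpha)$ is recovered from the dimension and the scalar $\hat B^N$. ∎

This completes the proof. The following remarks concern the sense of the integrals and the assumption on $p$.

*Remark 4.1.* Parseval's equality in $y$, Tonelli's theorem and (4.3) give

$$
\frac1{2\pi\hbar}\int_{\mathfrak X}\frac{|\psi|^2}{\mathcal K}\,|dm|=\sum_{n\bmod N}|c_n|^2\,\|h_n\|_{L^1(\mathbb R)} .
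$$

Hence all the integrals in Theorem 4.1 exist as weak Lebesgue integrals if and only if $\kappa=\sup_n\|h_n\|_{L^1}$ is finite. Whenever the left side is finite, the same computation without absolute values gives the norm formula $\|\psi\|^2=(2\pi\hbar)^{-1}\int|\psi|^2\mathcal K^{-1}dm$ of [1].

If $p\ge0$, then $\kappa=1$. If $N\ge1$, then $\kappa<\infty$ by (4.3). In general, (4.4) gives $e^{nx}|w(x)|\le\min\{J(n+1)e^{-x},J(n-1)e^{x}\}$, whence

$$
\|h_n\|_{L^1}\le\frac{2\sqrt{J(n+1)J(n-1)}}{M(n)}.\tag{4.8}
$$

On a nonresonant torus [1] takes $g'$ periodic, say with period $T$. Then $M(\lambda+T/\hbar)/M(\lambda)$ is the exponential of an affine function with real coefficients. So the right side of (4.8), as a function of real $n$, is periodic and locally bounded. Again $\kappa<\infty$.

On a cylinder $\kappa$ can be infinite. Take

$$
R(\lambda)=1+\delta e^{-\varepsilon\lambda^2/2}\sin(\varepsilon\lambda^2),\qquad \nu_!(t)=R(t/\hbar)^{1/2},\qquad g=\hbar(\ln\nu_!)',
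$$

with small $\delta>0$, and define $\nu$ and $\mathcal B$ by (3.1). Then $g$ is a Schwartz function, $\tau>\tau_0$, and the integral (4.1) converges as required. The proof of Lemma 4.1 gives $\int e^{\lambda x}w\,dx=M(\lambda)$ for every complex $\lambda$. Therefore

$$
\|h_n\|_{L^1}\ge\frac{|M(n+in)|}{M(n)}\ge\frac{\delta\sinh(2\varepsilon n^2)-1}{2e^{\varepsilon n^2}}\longrightarrow\infty .
$$

Thus a convention such as ours is necessary if the theorem is to hold in the generality stated in [1].

*Remark 4.2.* The proof of Theorem 4.1 used only that $R$ is an entire function of period $N$, that $R(n)=r_n:=|\gamma_n|^2$, and that (4.1) converges. Such a function always exists, even when $|\nu_!|^2$ has no suitable continuation. For $N\ge1$ take a real trigonometric interpolation polynomial. For $N=0$ take

$$
R(\lambda)=\sum_{n\in\mathbb Z}r_n\,\frac{\sin\pi(\lambda-n)}{\pi(\lambda-n)}\,e^{n(1+r_n)(\lambda-n)} .
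$$

The terms with $|n|\ge|\operatorname{Re}\lambda|+1$ are bounded by $e^{\pi|\operatorname{Im}\lambda|-|n|}$. So $R$ is entire and is $O(e^{\pi|\operatorname{Im}\lambda|})$ in each vertical strip. With this $R$ in (4.1), Theorem 4.1 holds for every complex structure of Section 3, with no convergence assumption.

## 5. Examples: the flat structure and the algebra $su(1,1)$

*Example 5.1.* Let $\mathcal B=\mu$ and $g=0$. This is the choice made in [1] for the degenerate Sklyanin algebra and for the first model of $su(1,1)$. Here $R=1$ and $p=1$, so the measure is positive. Theorem 4.1(a) and (4.6) give

$$
\mathcal K=\sum_{m\equiv n\ (\mathrm{mod}\ N)}\exp\Big\{n\bar z+mz-\frac\varepsilon2(n^2+m^2)\Big\}.
$$

For $N=0$ this is $\theta(x/i,\varepsilon)$, where $\theta=\theta_1$. For $N\ge1$ put $n=j+rN/2$ and $m=j-rN/2$. Then

$$
\mathcal K=\sum_{r\in\mathbb Z}e^{irNy-\varepsilon N^2r^2/4}\sum_{j\in rN/2+\mathbb Z}e^{jx-\varepsilon j^2}.
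$$

If $N$ is even, this is the product $\theta(x/i,\varepsilon)\,\theta(Ny,\varepsilon N^2/4)$. If $N$ is odd, separating even and odd $r$ gives a sum of two products. These are the two formulas of [1, Lemma 4.2], in which the words "odd" and "even" should be interchanged.

*Example 5.2.* For $su(1,1)$ and a one-sheeted hyperboloid one can take $\mu(t)=t+a-\hbar/2-i\hbar\ell$ with $\ell>0$. The second model in [1] has $\mathcal B=\mathcal F$ and

$$
R(\lambda)=\frac{\hbar^{-2\lambda}\,|\Gamma(b+i\ell)|^2}{\Gamma(\lambda+b+i\ell)\,\Gamma(\lambda+b-i\ell)},\qquad b=\frac a\hbar+\frac12 .
$$

The Weierstrass product for $1/\Gamma$ and the inequality of arithmetic and geometric means give

$$
\frac{|R(c+i\eta)|}{R(c)}\le\prod_{j\ge0}\Big(1+\frac{\eta^2}{(c+b+j)^2+\ell^2}\Big)
\le\Big(1+\frac{\eta^2}{\ell^2}\Big)^2\Big(\frac{\sinh\pi\eta}{\pi\eta}\Big)^2 .
$$

So the integral (4.1) converges absolutely and locally uniformly, and $J(c)\le\mathrm{const}\cdot M(c)$. The ratio $M(n+1)M(n-1)/M(n)^2=e^{2\varepsilon}\mathcal F_n/\mathcal F_{n+1}$ is bounded. By (4.8), $\kappa<\infty$, and the integrals of Theorem 4.1 are weak Lebesgue integrals in this model as well.

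## References

1. M. V. Karasev and E. M. Novikova, *Coherent transforms and irreducible representations corresponding to complex structures on a cylinder and on a torus*, Mat. Zametki **70** (2001), no. 6, 854–874; arXiv:math/0110164.
2. V. Bargmann, *On a Hilbert space of analytic functions and an associated integral transform*, Comm. Pure Appl. Math. **14** (1961), 187–214.
3. M. V. Karasev and E. M. Novikova, *Non-Lie permutation relations, coherent states, and quantum embedding*, in: Coherent Transform, Quantization, and Poisson Geometry, Amer. Math. Soc. Transl. Ser. 2, vol. 187, 1998.
4. M. V. Karasev, *Quantum surfaces, special functions, and the tunneling effect*, arXiv:math/0106187.
5. K. Kowalski, J. Rembieliński, and L. C. Papaloucas, *Coherent states for a quantum particle on a circle*, J. Phys. A **29** (1996); arXiv:quant-ph/9801029.
6. J. A. González and M. A. del Olmo, *Coherent states on the circle*, J. Phys. A **31** (1998); arXiv:quant-ph/9809020.
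7. B. C. Hall, *The Segal–Bargmann "coherent state" transform for compact Lie groups*, J. Funct. Anal. **122** (1994), 103–151.
8. A. Ghanmi and A. Intissar, *Construction of concrete orthonormal basis for $(L^2,\Gamma,\chi)$-theta functions associated to discrete subgroups of rank one in $(\mathbb C,+)$*, arXiv:1212.1870.
9. P. Evangelides, C. Lei, and A. Vourdas, *Analytic representations with Theta functions for systems on $\mathbb Z(d)$ and on $\mathbb S$*, arXiv:1502.05309.
10. V. L. Ostrovskii and Yu. S. Samoilenko, *Unbounded operators satisfying non-Lie commutation relations*, Rep. Math. Phys. **28** (1989), 91–104.
11. M. Irac-Astaud and G. Rideau, *Bargmann representations for deformed harmonic oscillators*, arXiv:q-alg/9707020.
12. R. Courant and D. Hilbert, *Methods of Mathematical Physics*, vol. I, Interscience, New York, 1953.
13. J. Igusa, *Theta Functions*, Springer, Berlin, 1972.
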